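\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\tilde{\nabla}}
\newcommand{\curv}{\tilde{R}}
\newcommand{\tors}{\tilde{T}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{definition}
\newtheorem*{AS}{Ambrose-Singer Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The cohomogeneity one Ambrose-Singer Theorem]{The cohomogeneity one Ambrose-Singer Theorem: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
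Carmona Jim\'enez, Castrill\'on L\'opez and D\'iaz-Ramos stated a characterization of regular cohomogeneity one Riemannian manifolds by means of a linear connection with parallel curvature and torsion. We show that, as formulated in arXiv:2312.16934, their conditions are necessary but not sufficient. They become sufficient once we impose two identities which that article regards as automatic, and neither identity can be omitted. We give a short proof of the corrected equivalence, based on writing the metric as a combination of parallel tensors whose coefficients depend on one variable.
\end{abstract}

\maketitle

{\footnotesize
\textbf{Key words.} Ambrose-Singer theorem, cohomogeneity one, parallel tensor, transvection.

\textbf{MSC:} 53C05, 53C12, 53C30.
}

\section{Introduction}

Symmetries of a Riemannian manifold can often be detected by the parallelism of a few tensors. The first instance is Cartan's description of locally symmetric spaces by the equation $\nabla R=0$, where $\nabla$ is the Levi-Civita connection and $R$ is its curvature. Allowing torsion leads to homogeneous spaces.

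\begin{AS}[\cite{AS58}]
A connected, simply-connected and complete Riemannian manifold is homogeneous exactly when it carries a metric connection whose curvature and torsion are parallel.
\end{AS}

Tricerri and Vanhecke~\cite{TV83} built the theory of homogeneous structures on this result. There are also versions without a metric, due to Kostant~\cite{Kos60} and Kowalski~\cite{Kow80} for affine manifolds, and to Carmona Jim\'enez and Castrill\'on L\'opez~\cite{CC22} for manifolds endowed with a tensor field.

The passage to actions whose orbits are hypersurfaces was undertaken by Carmona Jim\'enez, Castrill\'on L\'opez and D\'iaz-Ramos~\cite{CCD23}, and singular orbits have recently been considered in~\cite{CCL26}. The objects introduced in~\cite{CCD23} are a unit vector field $\xi$ on $(M,g)$ and a linear connection $\TT$, with curvature $\curv$ and torsion $\tors$, such that
\begin{equation}\label{eq:A}
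\begin{gathered}
\TT\curv=0,\qquad \TT\tors=0,\qquad \TT\xi=0,\\
\TT_Xg=0,\qquad \tors(X,Y)\in\D\qquad\text{for all } X,Y\in\D=\xi^\perp .
\end{gathered}
\end{equation}
The main theorem~\cite[Thm.~3.2]{CCD23} asserts that a connected, simply-connected and complete Riemannian manifold is regular of cohomogeneity one if and only if it carries such a pair, with $\TT$ complete and the leaves of $\D$ closed and embedded. Throughout, statements and numbering from~\cite{CCD23} are those of the arXiv text. We have not compared them with the journal version or with the statements of~\cite{CCL26}.

Our purpose is to give a short proof of this characterization. It cannot be proved verbatim, because \emph{its ``if'' part is false in every dimension greater than one}. We prove the ``only if'' part in full, and the ``if'' part after adding the equations
\begin{equation}\label{eq:B}
\nabla_\xi\xi=0,\qquad \curv\cdot g=0 .
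\end{equation}
Our proof of the ``only if'' part also yields~\eqref{eq:B}, so the result is still a characterization of the same class of manifolds. The hypothesis on the leaves is no longer needed.

Sec.~\ref{s:prelim} recalls the two textbook theorems on connections that we use, and Sec.~\ref{s:main} contains the proof. In both directions the form $g(\xi,\cdot)$ turns out to be exact, say $dr$, and this splits $M$ as $\R\times N$. Given the group, we take a product connection. It is the canonical connection of~\cite[Sec.~6]{CCD23}, which appears in product form in the examples of that article. Given the connection, we show that $g=\sum_i a_i(r)k_i$ with the $k_i$ parallel, and uniqueness for one scalar ordinary differential equation produces the isometries. This replaces several ingredients of~\cite{CCD23}: the auxiliary transitive action and the study of its isotropy, the structure theorems of~\cite{CC22,Kow80}, the construction and integration of a subalgebra of the transvection algebra, the arguments with broken geodesics, and the theorem on closures of isometry groups from~\cite{D08}.

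The splitting is standard in cohomogeneity one geometry (cf.~\cite{M57,BB82}). As in~\cite{CCD23}, the isometries are obtained by extending parallel transports. Passing to a flat subbundle cut out by the curvature is also a known device, which Console and Olmos~\cite{CO09} use to construct Killing fields. Here we apply it to symmetric tensors.

In Sec.~\ref{s:structure} we show that~\eqref{eq:B} is exactly what the construction by parallel transport requires, and that it is equivalent to two identities which~\cite[Prop.~4.12]{CCD23} lists as consequences of~\eqref{eq:A}. Sec.~\ref{s:examples} gives the counterexamples, one for each equation in~\eqref{eq:B}.

\section{Preliminaries}\label{s:prelim}

Our conventions are
\[
\tors(V,W)=\TT_VW-\TT_WV-[V,W],\qquad \curv_{VW}=[\TT_V,\TT_W]-\TT_{[V,W]} .
\]
Applied to a tensor field $K$, the second formula gives the action $\curv_{VW}\cdot K$ of the endomorphism $\curv_{VW}$ as a derivation. We write $\curv\cdot K=0$ if this vanishes for all $V$ and $W$. The words \emph{parallel} and \emph{affine} refer to $\TT$ unless another connection is named.

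\begin{theorem}[{\cite[Ch.~VI, Thms.~7.4 and~7.8]{KN63}}]\label{t:extension}
Suppose that $\TT\curv=0$ and $\TT\tors=0$. Let $F\colon T_pM\to T_qM$ be a linear isomorphism that carries $\curv_p$, $\tors_p$ to $\curv_q$, $\tors_q$. Then $F$ is the differential at $p$ of an affine diffeomorphism between neighbourhoods of $p$ and $q$. If $M$ is connected and simply-connected and $\TT$ is complete, then $F$ is the differential at $p$ of a unique affine transformation of $M$.
\end{theorem}

In particular, we may take for $F$ the parallel transport along a curve $\alpha$ from $p$ to $q$. We call the resulting affine map $f_\alpha$ the \emph{transvection} along $\alpha$. It satisfies
\begin{equation}\label{eq:transvection}
f_\alpha^*K=K\qquad\text{for every parallel tensor field }K,
\end{equation}
because both sides are parallel and they agree at $p$. In the local case we take the domain of $f_\alpha$ to be connected.

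\begin{theorem}[{\cite{N54}, \cite[Ch.~X, \S2]{KN69}}]\label{t:canonical}
Let $N=G/H$ be a homogeneous manifold with $H$ compact, so that $\mathfrak h$ has an $\Ad(H)$-invariant complement in $\mathfrak g$. The canonical connection $\nabla^N$ of such a complement is complete and $G$-invariant, and every $G$-invariant tensor field on $N$ is $\nabla^N$-parallel. This applies in particular to the curvature and torsion of $\nabla^N$.
\end{theorem}

For a unit vector field $\xi$ we always write $\eta=g(\xi,\cdot)$ and $\D=\ker\eta$, and we reserve the letters $X$, $Y$ for sections of $\D$. Since $\xi$ has constant length,
\begin{equation}\label{eq:geodesic}
d\eta(\xi,V)=g(\nabla_\xi\xi,V)-g(\nabla_V\xi,\xi)=g(\nabla_\xi\xi,V).
\end{equation}

\section{Main result}\label{s:main}

Following~\cite{CCD23}, we call a connected manifold $(M,g)$ \emph{regular of cohomogeneity one} if some closed subgroup of $\Isom(M,g)$ has only principal orbits and these are hypersurfaces. Recall that such a subgroup has compact isotropy groups, and that all its orbits are principal exactly when these groups are conjugate to each other.

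\begin{lemma}\label{l:splitting}
Let $(M,g)$ be connected, simply-connected and complete, and let $\xi$ be a unit vector field with $d\eta=0$. Then $M$ can be identified with a product of manifolds $\R\times N$, with $N$ connected, so that $\xi=\partial_r$ and $\eta=dr$, where $r$ is the first coordinate. Every isometry that preserves $r$ has the form $(t,x)\mapsto(t,\bar f(x))$.
\end{lemma}

\begin{proof}
Since $M$ is simply-connected, $\eta=dr$ for some function $r$. Since $g$ is complete, the flow $\varphi_t$ of $\xi$ is defined for all $t$, and $r\circ\varphi_t=r+t$. Put $N=r^{-1}(0)$. The map $\R\times N\to M$, $(t,x)\mapsto\varphi_t(x)$, has the smooth inverse $p\mapsto(r(p),\varphi_{-r(p)}(p))$. In particular, $N$ is connected. An isometry that preserves $r$ preserves $N$ and $\xi=\grad r$, and so it commutes with $\varphi_t$.
\end{proof}

\begin{theorem}\label{t:main}
For a connected, simply-connected and complete Riemannian manifold $(M,g)$, the following conditions are equivalent:
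\begin{enumerate}
\item $(M,g)$ is regular of cohomogeneity one.
\item $M$ carries a complete linear connection $\TT$ and a unit vector field $\xi$ that satisfy~\eqref{eq:A} and~\eqref{eq:B}.
\end{enumerate}
Moreover, for every pair as in (2), the distribution $\D$ is integrable, its leaves are closed and embedded, and they are the orbits of a group as in (1).
\end{theorem}

\begin{proof}
\textbf{(1) implies (2).} Let $G$ be the identity component of the given group. The fundamental vector fields of $G$ span a $G$-invariant distribution of hyperplanes. It has a unit normal field $\xi$ because $M$ is simply-connected, and $\xi$ is $G$-invariant because $G$ is connected. For every fundamental vector field $Z$,
\[
\iota_Z\,d\eta=\mathcal L_Z\eta-d(\eta(Z))=0 .
\]
A $2$-form whose kernel contains a hyperplane is zero. Hence $d\eta=0$.

Write $M=\R\times N$ as in Lemma~\ref{l:splitting}. Since $Zr=0$ for all $Z$, the group $G$ preserves $r$, and so it acts only on the second factor. Its orbits in the connected manifold $N$ are open. Thus $N=G/H$ with $H$ compact, and $g=dr^2+g_r$, where each $g_t$ is a $G$-invariant metric on $N$.

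Let $\TT$ be the product of the standard connection of $\R$ and the connection $\nabla^N$ of Theorem~\ref{t:canonical}. It is complete, and $\xi$ and $dr$ are parallel. Its curvature and torsion are those of $\nabla^N$, extended by zero when an argument is $\xi$. Hence they are parallel and $\tors$ takes values in $\D$. From $\nabla^Ng_t=0$ we get $\TT_Xg=0$, and then $\curv_{XY}\cdot g=0$. As $\curv_{\xi X}=0$, it follows that $\curv\cdot g=0$. Finally, $\nabla_\xi\xi=0$ by~\eqref{eq:geodesic}.

\medskip
\noindent\textbf{(2) implies (1).} \emph{Step 1: the splitting.} From $\TT_Xg=0$ and $\TT\xi=0$ we get $\TT_X\eta=0$. Therefore
\[
d\eta(X,Y)=(\TT_X\eta)(Y)-(\TT_Y\eta)(X)+\eta(\tors(X,Y))=0 .
\]
Also $d\eta(\xi,\cdot)=0$, by~\eqref{eq:geodesic} and $\nabla_\xi\xi=0$. So Lemma~\ref{l:splitting} applies, and the leaves of $\D$ are the slices $\{t\}\times N$.

\smallskip
\noindent\emph{Step 2: the metric.} For $p\in M$, let
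\[
E_p=\{k\in S^2T_p^*M:\ \curv_p\cdot k=0\}.
\]
Parallel transport preserves $\curv$, so these spaces form a parallel subbundle $E$ of $S^2T^*M$. By its definition, $E$ is flat. As $M$ is simply-connected, $E$ has a global frame of parallel sections $k_1,\dots,k_m$. By~\eqref{eq:B}, $g$ is a section of $E$, say $g=\sum_ia_ik_i$. The equation $0=\TT_Xg=\sum_i(Xa_i)k_i$ shows that each $a_i$ is constant on the slices. Regarding the $a_i$ as smooth functions on $\R$, we have
\begin{equation}\label{eq:expansion}
g=\sum_i a_i(r)\,k_i,\qquad dr=g(\xi,\cdot)=\sum_i a_i(r)\,k_i(\xi,\cdot).
\end{equation}

\smallskip
\noindent\emph{Step 3: the isometries.} Let $p$ and $q$ lie in the same slice, let $f=f_\alpha$ be the transvection along a curve from $p$ to $q$, and put $u=r\circ f$. By~\eqref{eq:transvection}, $f$ preserves $\xi$ and every $k_i$. Pulling back~\eqref{eq:expansion} gives
\[
f^*g=\sum_i a_i(u)\,k_i,\qquad du=\sum_i a_i(u)\,k_i(\xi,\cdot).
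\]
Thus, for any smooth curve $c$ with $c(0)=p$, both $r\circ c$ and $u\circ c$ solve the initial value problem
\[
z'(s)=\sum_i a_i(z(s))\,k_i(\xi,c'(s)),\qquad z(0)=r(p)=r(q).
\]
By uniqueness, $u=r$ on $M$, and hence $f^*g=g$.

\smallskip
\noindent\emph{Step 4: the group.} The subgroup $G=\{f\in\Isom(M,g):\ r\circ f=r\}$ is closed, and by Step~3 its orbits are the slices. By Lemma~\ref{l:splitting}, the points $(t,x)$ and $(0,x)$ have the same isotropy group. Since $G$ is transitive on $\{0\}\times N$, all isotropy groups are conjugate, and so all orbits are principal.
\end{proof}

\begin{remark}
Steps 1--3 also work locally, with no assumption of completeness or simple connectedness. If~\eqref{eq:A} and~\eqref{eq:B} hold, every point has a neighbourhood $I\times B$, with $I$ an interval and $B$ a ball, on which $\eta=dr$ and~\eqref{eq:expansion} holds. By the local part of Theorem~\ref{t:extension} and Step~3, any two points of $\{t\}\times B$ are related by a local isometry that preserves $r$ and $\xi$. Composing finitely many such maps, we see that the leaves of $\D$ are the orbits of a pseudo-group of local isometries. We do not discuss the converse for pseudo-groups.
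\end{remark}

\section{The cohomogeneity one structure}\label{s:structure}

In~\cite{CCD23}, the tensor $S=\nabla-\TT$ is called a \emph{cohomogeneity one structure}. The proof of sufficiency given there infers from $\TT_Xg=0$ that transvections along a leaf are isometries of $M$, and then that they preserve every leaf. However, that equation controls such a transvection only at the points of the leaf in question. The next result shows that the missing information is precisely~\eqref{eq:B}. The identities in (c) are items (1) and (4) of~\cite[Prop.~4.12]{CCD23}.

\begin{proposition}\label{p:sharp}
Let $(M,g)$ be connected, simply-connected and complete. Suppose that $(\TT,\xi)$ satisfies~\eqref{eq:A}, that $\TT$ is complete, and that the leaves of $\D$ are closed and embedded. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] Equations~\eqref{eq:B} hold.
\item[(b)] For every curve $\alpha$ contained in a leaf, $f_\alpha$ is an isometry that maps each leaf onto itself.
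\item[(c)] $\TT_XS=0$ for all $X\in\D$, and $S_\xi\xi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $S_\xi\xi=\nabla_\xi\xi$. Step~3 above shows that (a) implies (b).

Assume (b). Each such $f_\alpha$ preserves $\nabla$ and $\TT$, and hence $S$. So $S$ is invariant under parallel transport along the leaves, that is, $\TT_XS=0$. Since the leaves are closed, the isometries that map each leaf onto itself form a closed group. By (b), its orbits are the leaves. The first paragraph of the proof of Theorem~\ref{t:main} gives $d\eta=0$, and~\eqref{eq:geodesic} gives $\nabla_\xi\xi=0$. This proves (c).

Assume (c). Then $\nabla_\xi\xi=0$, so $d\eta=0$ as in Step~1. Hence $[X,Y]$ and $[\xi,X]$ are sections of $\D$. Using $\TT_Xg=0$ and $\TT_\xi g=-S_\xi\cdot g$, we obtain
\[
\curv_{XY}\cdot g=0,\qquad \curv_{\xi X}\cdot g=-\TT_X\TT_\xi g=\TT_X(S_\xi\cdot g).
\]
The last term vanishes because $\TT_X$ annihilates $S$, $\xi$ and $g$. This proves (a).
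\end{proof}

\section{Examples}\label{s:examples}

Each of the following manifolds satisfies all the hypotheses and condition (2) of~\cite[Thm.~3.2]{CCD23}, as well as one of the two equations~\eqref{eq:B}. Neither is regular of cohomogeneity one, for any group.

\subsection*{A deformation of the hyperbolic plane}

On $M=\{(x,y)\in\R^2:\ y>0\}$ take
\[
g=\frac{dx^2+h(x)^2\,dy^2}{y^2},\qquad h(x)=2+x+x^3+x^4 .
\]
As $h=1+(1+x)^2(1-x+x^2)\geq1$, the metric $g$ dominates the hyperbolic metric and is therefore complete. Let $\TT$ be the connection for which the frame
\[
\xi=y\,\partial_x,\qquad X=y\,\partial_y
\]
is parallel. Then $\curv=0$ and $\tors(\xi,X)=-[\xi,X]=\xi$, so both tensors are parallel. The geodesics solve linear systems $x'=ay$, $y'=by$ with $a$, $b$ constant, so $\TT$ is complete. The components of $g$ in this frame are
\[
g(\xi,\xi)=1,\qquad g(\xi,X)=0,\qquad g(X,X)=h(x)^2 .
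\]
They are annihilated by $X$, which means that $\TT_Xg=0$. The distribution $\D$ is spanned by $X$. Hence the condition on the torsion is trivial, and the leaves $x=\mathrm{const}$ are closed and embedded in $M$. Thus~\eqref{eq:A} holds, and so does $\curv\cdot g=0$.

The Gaussian curvature of a metric $A^2dx^2+B^2dy^2$ is
\[
\kappa=-\frac1{AB}\Bigl(\partial_x\frac{\partial_xB}{A}+\partial_y\frac{\partial_yA}{B}\Bigr),
\qquad\text{which here gives}\qquad
\kappa=-\frac{y^2h''}{h}-\frac1{h^2}.
\]
The equation $\partial_y\kappa=0$ says that $h''=6x(1+2x)=0$. Where this holds, $\partial_x\kappa=0$ becomes
\[
y^2h^2h'''=2h' .
\]
At $x=-1/2$ there is no solution, since $h'=5/4$ and $h'''=-6$. At $x=0$ the equation reads $24y^2=2$. So $(0,1/\sqrt{12})$ is the only critical point of $\kappa$, and every isometry fixes it. Consequently, $(M,g)$ is not regular of cohomogeneity one, and the equation $\nabla_\xi\xi=0$ cannot be omitted from Theorem~\ref{t:main}.

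\subsection*{An equidistant foliation by flat planes}

On $M=\R^3$, with coordinates $(r,x,y)$, take
\[
g=dr^2+dx^2+e^{r^2}\theta^2,\qquad \theta=dy+rx\,dx,\qquad \xi=\partial_r .
\]
Along a curve of finite length, $r$ and $x$ are bounded, and then so is $y$, because $|dy|\leq|\theta|+|rx|\,|dx|$. Hence $g$ is complete. Since $\eta=dr$, the leaves of $\D$ are the planes $r=\mathrm{const}$, and $\nabla_\xi\xi=0$ by~\eqref{eq:geodesic}.

Define $\TT$ by $\TT_{\partial_x}\partial_x=r\,\partial_y$, all other covariant derivatives among the coordinate fields being zero. Its geodesics solve $r''=x''=0$, $y''=-r(x')^2$, so it is complete. We have
\[
\tors=0,\qquad \curv_{VW}=(dr\wedge dx)(V,W)\;dx\otimes\partial_y .
\]
The fields $\xi$, $\partial_y$, $dr$ and $dx$ are parallel, and hence so is $\curv$. Moreover,
\[
\TT_V\theta=-r\,dx(V)\,dx+V(rx)\,dx=x\,dr(V)\,dx ,
\]
which vanishes for $V\in\D$. Therefore $\TT_Xg=0$, and~\eqref{eq:A} holds.

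On each leaf, $\theta$ is the differential of $y+rx^2/2$, so the induced metric $g_r$ is flat. The shape operator $L=\nabla\xi|_{\D}$ is determined by $g_r(L\,\cdot,\cdot)=\frac12\partial_rg_r$. In the orthonormal frame dual to $(dx,e^{r^2/2}\theta)$, it is
\[
L=\begin{pmatrix}0&\frac12xe^{r^2/2}\\[2pt] \frac12xe^{r^2/2}&r\end{pmatrix}.
\]
By the Gauss and Riccati equations, the scalar curvature of $g$ equals
\[
-2\,\partial_r\tr L-(\tr L)^2-\tr(L^2)=-2-2r^2-\tfrac12x^2e^{r^2}.
\]
It attains its maximum exactly on the line $r=x=0$. Every isometry preserves this line, so the orbit of the origin is never a hypersurface. Consequently, the equation $\curv\cdot g=0$ cannot be omitted from Theorem~\ref{t:main}, even for torsion-free connections.

The phenomenon described in Sec.~\ref{s:structure} is visible here. The transvections along the $x$-axis are the translations $x\mapsto x+\lambda$. They pull $\theta$ back to $\theta+\lambda r\,dx$, so for $\lambda\neq0$ they preserve $g$ only at the points of the leaf $r=0$.

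\subsection*{Higher dimensions and the local statement}

Take the product of either example with a Euclidean space and its flat connection. All the conditions verified above persist. The scalar curvature still singles out a nonempty submanifold of codimension two, as its critical set in the first case and as its set of maxima in the second. Thus~\cite[Thm.~3.2]{CCD23} fails in every dimension at least two. In every dimension at least three it fails even if one assumes $\nabla_\xi\xi=0$. Local isometries also preserve these submanifolds, so the same examples disprove the implication from (2) to (1) in the local version~\cite[Thm.~4.3]{CCD23}.

\end{document}
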